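\documentclass[12pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=magenta,citecolor=magenta]{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\M}{\mathcal{M}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Vor}{Vor}

\title{Logarithmic Voronoi cells as shadows of boxes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
\noindent We give a short, self-contained proof of the description, due to Alexandr and Heaton, of the logarithmic Voronoi cells of the model of empirical distributions with a given sample size. These cells are dual to logarithmic root polytopes, whose faces correspond to ordered pairs of disjoint nonempty sets. Our starting point is a classical fact about apportionment: each cell is the central projection of a box. The two sets attached to a face record which coordinates of a point in the box are at their upper bounds and which are at their lower bounds.
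\end{abstract}

\section{Introduction}\label{section:introduction}

The \textit{logarithmic Voronoi cell} of a point $p$ in a discrete statistical model is the set of data vectors for which $p$ is a maximum likelihood estimate. Alexandr and Heaton \cite{AH} introduced these cells and determined them for the finite model $\M_{n,d}$ of all outcomes of $d$ trials on $n$ states. To each $p \in \M_{n,d}$ with all $p_k>1$ they attach a \textit{logarithmic root polytope}. Their main structural result says that this polytope is dual to the cell of $p$ \cite[Theorem 20]{AH}, and that its faces are indexed by pairs $(I,J)$ of disjoint nonempty subsets of $[n]$ \cite[Theorem 18]{AH}. In this article we reprove both statements for all $n$, $d$ and $p$ that they cover.

For a first example, roll a three-sided die six times and take $p=(2,2,2)$. Stand at the origin of $\R^3$ and look at the cube
\begin{equation*}
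    \left[ \frac{1}{\log 2}, \frac{1}{\log(3/2)} \right]^3 \approx [1.44,\,2.47]^3 .
\end{equation*}
Its outline is a hexagon, through all corners except the nearest and the farthest. Drawn on the plane $u_1+u_2+u_3=6$, this hexagon bounds the logarithmic Voronoi cell of $p$. A point of the cube lies on the outline exactly when one of its coordinates is at the upper bound and another is at the lower bound. The general proof follows this picture.

The argument in \cite{AH} is modeled on Cho's description of the ordinary root polytope \cite{Cho}. It proposes a polynomial formula for a functional exposing each face, whose lengthy evaluation is omitted. It then treats arbitrary functionals in three cases, and finds dimensions from explicit affine bases. Duality rests on another case analysis, for sums of two roots. With the box in hand, none of these computations is needed.

The box itself is not new. Maximizing the likelihood over $\M_{n,d}$ amounts to apportioning $d$ seats among $n$ parties by the divisor method that rounds at logarithmic means; see \cite{TS, Agnew, LVP}. Lemma \ref{lemma:box} below is the max-min inequality for that method \cite{BY, Puk}, together with the usual exchange argument for separable concave maximization. We prove it in full. The cells of divisor methods are the \textit{rounding polytopes} of Drton and Schwingenschl\"ogl \cite{DS}, who found their vertices and surface volumes. Apart from \cite{AH}, theirs is the closest earlier work. There is also a familiar Euclidean counterpart: the Voronoi cell of the lattice $A_{n-1}$ is an orthogonal projection of a cube \cite{CS}. Our contribution is to bring the apportionment viewpoint to logarithmic root polytopes, where it yields all the faces from a single equality condition.

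Section \ref{section:preliminaries} fixes notation. In Section \ref{section:boxes} we identify the cell with the projection of a box and obtain duality as Theorem \ref{theorem:duality}. In Section \ref{section:faces} we determine the faces in Theorem \ref{theorem:faces}, and then read off the $f$-vector of the cell. The proofs use no result from the works above.

\section{Preliminaries}\label{section:preliminaries}

Let $n \geq 2$, and let $\M_{n,d}$ be the set of nonnegative integer vectors in $\R^n$ with coordinate sum $d$. As in \cite{AH}, we scale the data to have sum $d$ as well, so they are the positive vectors in the hyperplane $H := \{u \in \R^n : \sum_k u_k = d\}$. The log-likelihood function of such a vector is $\ell_u(q) := \sum_k u_k \log q_k$, where $\log 0 = -\infty$. Throughout, we fix $p \in \M_{n,d}$ with all $p_k>1$. Its logarithmic Voronoi cell is
\begin{equation*}
    \log\Vor(p) := \left\{ u \in H \cap \R^n_{>0} : \ell_u(p) \geq \ell_u(q) \text{ for all } q \in \M_{n,d} \right\}.
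\end{equation*}
Put
\begin{equation*}
    a_k := \log \frac{p_k+1}{p_k}, \qquad b_k := \log \frac{p_k}{p_k-1}.
\end{equation*}
The inequality $\log(1+t)<t$ at $t = \pm 1/p_k$ gives
\begin{equation}\label{equation:interlace}
    0 < \frac{1}{b_k} < p_k < \frac{1}{a_k}.
\end{equation}
In particular $a_k<b_k$, and $b_jp_j - a_ip_i>0$ for all $i,j$.

\begin{definition}[{\cite[Definition 17]{AH}}]
The \textit{logarithmic root polytope} $P = \log P_n(p)$ is the convex hull of the vectors
\begin{equation*}
    v_{ij} := \frac{1}{b_jp_j - a_ip_i}\left( a_ie_i - b_je_j - \frac{a_i-b_j}{n}\one \right), \qquad i,j \in [n],\ i \neq j,
\end{equation*}
where $\one = (1,\dots,1)$.
\end{definition}

The polytope $P$ lies in the $(n-1)$-dimensional space $\one^\perp$, and its \textit{dual} is $P^* := \{x \in \one^\perp : \langle v,x\rangle \leq 1 \text{ for all } v \in P\}$. A face of $P$ is \textit{nontrivial} if it is neither empty nor all of $P$. For $u \in H$ the vector $u-p$ is orthogonal to $\one$, so the definition of $v_{ij}$ gives
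\begin{equation}\label{equation:pairing}
    \langle v_{ij}, u-p \rangle = 1 - \frac{b_ju_j - a_iu_i}{b_jp_j - a_ip_i}.
\end{equation}

\section{Logarithmic Voronoi cells and boxes}\label{section:boxes}

Consider the following box and its central projection to $H$:
\begin{equation*}
    B := \prod_{k=1}^n \left[ \frac{1}{b_k}, \frac{1}{a_k} \right], \qquad \pi(w) := \frac{d}{w_1+\dots+w_n}\, w .
\end{equation*}

\begin{lemma}\label{lemma:box}
For $u \in H$ the following are equivalent:
\begin{enumerate}
    \item[(a)] $u \in \log\Vor(p)$;
    \item[(b)] $a_iu_i \leq b_ju_j$ for all $i \neq j$;
    \item[(c)] there is a $\lambda>0$ with $a_ku_k \leq \lambda \leq b_ku_k$ for all $k$.
\end{enumerate}
Condition (c) says that $u/\lambda \in B$, so $\log\Vor(p) = \pi(B)$.
\end{lemma}

\begin{proof}
(a)$\Rightarrow$(b). We have $a_iu_i - b_ju_j = \ell_u(p+e_i-e_j) - \ell_u(p) \leq 0$.

(b)$\Rightarrow$(c). Let $\lambda = a_iu_i$ be the largest of the numbers $a_ku_k$. It is positive because $\sum_k u_k = d>0$. Then $\lambda \leq b_ku_k$ holds for $k \neq i$ by (b), and for $k=i$ because $a_i<b_i$.

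(c)$\Rightarrow$(a). The vector $u$ is positive, since $b_ku_k \geq \lambda$. Let $q \in \M_{n,d}$. By concavity of the logarithm, each unit step up from $p_k$ raises $u_k \log(\cdot)$ by at most $a_ku_k \leq \lambda$, and each unit step down from $p_k$ lowers it by at least $b_ku_k \geq \lambda$. Hence
\begin{equation*}
    u_k\log q_k - u_k \log p_k \leq \lambda(q_k-p_k).
\end{equation*}
Summing over $k$ gives $\ell_u(q) - \ell_u(p) \leq \lambda(d-d) = 0$.
\end{proof}

\begin{theorem}\label{theorem:duality}
With $p$ taken as the origin, the logarithmic Voronoi cell of $p$ is the dual of the logarithmic root polytope. That is, $\log\Vor(p) = p + P^*$.
\end{theorem}

\begin{proof}
By (\ref{equation:pairing}), a point $u \in H$ satisfies $\langle v_{ij}, u-p\rangle \leq 1$ for all $i \neq j$ exactly when it satisfies condition (b) of Lemma \ref{lemma:box}.
\end{proof}

\section{Faces of logarithmic root polytopes}\label{section:faces}

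For disjoint nonempty sets $I,J \subset [n]$, write $F_{IJ} := \conv\{v_{ij} : i \in I,\ j \in J\}$.

\begin{theorem}\label{theorem:faces}
The map $(I,J) \mapsto F_{IJ}$ is a bijection from the ordered pairs of disjoint nonempty subsets of $[n]$ to the nontrivial faces of $P$. We have $F_{IJ} \subseteq F_{I'J'}$ if and only if $I \subseteq I'$ and $J \subseteq J'$, and
\begin{equation*}
    \dim F_{IJ} = |I|+|J|-2.
\end{equation*}
In particular, the $v_{ij}$ are distinct and are the vertices of $P$.
\end{theorem}

\begin{proof}
By Lemma \ref{lemma:box} and Theorem \ref{theorem:duality} we have $P^* = \pi(B)-p$. This set is bounded, so every nonzero functional on $\one^\perp$ has a positive maximum on $P$, which we may scale to be $1$. Therefore the nontrivial faces of $P$ are exactly the nonempty sets among
\begin{equation*}
    F(w) := \{ v \in P : \langle v, \pi(w)-p \rangle = 1 \}, \qquad w \in B.
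\end{equation*}
For $w \in B$, record the coordinates at their upper and lower bounds in the disjoint sets
\begin{equation*}
    I(w) := \{i : w_i = 1/a_i\}, \qquad J(w) := \{j : w_j = 1/b_j\}.
\end{equation*}
By (\ref{equation:pairing}), $v_{ij}$ lies in $F(w)$ if and only if $a_iw_i = b_jw_j$. But $a_iw_i \leq 1 \leq b_jw_j$ on $B$, so
\begin{equation}\label{equation:key}
    v_{ij} \in F(w) \iff i \in I(w) \text{ and } j \in J(w).
\end{equation}
A face is the convex hull of the $v_{ij}$ it contains, so every nontrivial face is some $F_{IJ}$.

Conversely, given $(I,J)$, set $w_i = 1/a_i$ for $i \in I$, $w_j = 1/b_j$ for $j \in J$, and $w_k = p_k$ otherwise. By (\ref{equation:interlace}) we have $w \in B$, $I(w)=I$ and $J(w)=J$. Now (\ref{equation:key}) shows that $F_{IJ} = F(w)$ is a nontrivial face, and that it contains $v_{ij}$ only for $(i,j) \in I \times J$. This proves the bijection and the inclusion rule.

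Finally, by removing or adding one index at a time, place $(I,J)$ in a chain of pairs whose total sizes are $2,3,\dots,n$. The corresponding $n-1$ faces are strictly nested, so their dimensions increase strictly within $\{0,1,\dots,n-2\}$. The pair of total size $s$ must therefore give a face of dimension $s-2$.
\end{proof}

\begin{example}
We revisit \cite[Example 19]{AH}, where $p = (2,15,3,5,9,6)$, $I=\{1,4\}$ and $J=\{2,3,5\}$. The point constructed in the proof is
\begin{equation*}
    w = \left( \frac{1}{\log\frac32},\ \frac{1}{\log\frac{15}{14}},\ \frac{1}{\log\frac32},\ \frac{1}{\log\frac65},\ \frac{1}{\log\frac98},\ 6 \right).
\end{equation*}
The functional $\pi(w)-p$ exposes the three-dimensional face $F_{IJ}$, with no need to evaluate it on the thirty vertices. As $w_6$ moves from $1/\log\frac65$ to $1/\log\frac76$, the point $\pi(w)$ traces the dual edge of $\log\Vor(p)$.
\end{example}

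\begin{remark}
The functional $g_{IJ}$ of \cite[Equation (3)]{AH} has zero coordinates outside $I \cup J$, as in the Euclidean case. It does not always expose $F_{IJ}$. For $p=(2,2,30)$, $I=\{1\}$ and $J=\{2\}$, it is a positive multiple of $e_1-e_2$, whereas
\begin{equation*}
    \langle v_{12}, e_1-e_2 \rangle \approx 1.909 < 1.967 \approx \langle v_{13}, e_1-e_2 \rangle .
\end{equation*}
The functional $\pi(w)-p$ avoids this difficulty, so the theorem holds as stated in \cite{AH}.
\end{remark}

\textbf{The faces of the cell.} Condition (\ref{equation:key}) also describes the other side of the duality.

\begin{cor}\label{corollary:cell}
The face of $\log\Vor(p)$ dual to $F_{IJ}$ is projectively equivalent to a cube of dimension $n-|I|-|J|$. For $0 \leq m \leq n-2$, the cell has $\binom{n}{m}(2^{n-m}-2)$ faces of dimension~$m$.
\end{cor}

\begin{proof}
The dual face consists of the points $\pi(w)$ with $w \in B$ and $F_{IJ} \subseteq F(w)$. By (\ref{equation:key}), it is the image of the face of $B$ on which $w_i = 1/a_i$ for $i \in I$ and $w_j = 1/b_j$ for $j \in J$. The affine span of this smaller box misses the origin, so $\pi$ maps the box projectively onto its image. To count the faces, choose the $m$ free coordinates and divide the others into two nonempty sets $I$ and $J$.
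\end{proof}

For $n=4$ we get the $14$ vertices, $24$ edges and $12$ quadrilaterals of a rhombic dodecahedron, and the formula agrees with the $f$-vectors listed for $n \leq 7$ in \cite{AH}. The vertices of the cell are the images of the $2^n-2$ corners of $B$ other than the smallest and the largest; compare \cite{DS}.

\end{document}
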